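\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Directed Distance Preservers by Counting Detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoppenworth, Xu and Xu [SODA 2025] proved that $\widetilde O(n^{5/6}p^{2/3}+n)$ edges suffice to preserve the distances of $p$ demand pairs in an $n$-node directed unweighted graph. We give a short, self-contained proof of this theorem, in which a double count along one shortest path replaces their iterative clustering construction. The count yields preservers with:
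\begin{itemize}
  \item at most $30n^{5/6}p^{2/3}+2n$ edges, which is their bound without the logarithmic factor, and
  \item $O(n^{6/7}p^{4/7}+np^{1/3})$ edges, which at $p=n$ improves $O(n^{3/2})$ to $O(n^{10/7})$.
\end{itemize}
\end{abstract}

\section{Introduction}

A basic task in graph sparsification is to discard as many edges as possible while keeping a prescribed list of distances intact. The resulting subgraphs are the distance preservers of Coppersmith and Elkin \cite{CE06}.

\begin{definition}[Preservers]
Let $G$ be a directed graph, and let $P$ be a set of \emph{demand pairs} $(s,t)$, each with $t$ reachable from $s$. For $\alpha\ge 1$, an \emph{$\alpha$-approximate preserver} is a subgraph $H\subseteq G$ with $\dist_H(s,t)\le\alpha\dist_G(s,t)$ for every $(s,t)\in P$. When $\alpha=1$ we call $H$ a \emph{distance preserver}. It is \emph{minimal} if deleting any edge destroys this property.
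\end{definition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Setting & Upper Bound & At $p=n$ & Source\\
\hline\hline
weighted & $O(np^{1/2})$ & $n^{3/2}$ & \cite{CE06}\\
weighted & $O(n^{2/3}p+n)$ & $n^{5/3}$ & \cite{Bod21}\\
unweighted & $\widetilde O(n^{5/6}p^{2/3}+n)$ & $n^{3/2}$ & \cite{HXX25}\\
\hline
unweighted & $O(n^{5/6}p^{2/3}+n)$ & $n^{3/2}$ & Theorem~\ref{thm:main}\\
unweighted & $O(n^{6/7}p^{4/7}+np^{1/3})$ & $n^{10/7}$ & Theorem~\ref{thm:better}\\
\hline
\end{tabular}
\caption{Distance preservers for $p$ pairs in $n$-node directed graphs. The notation $\widetilde O$ and the third column suppress logarithmic factors.}
\label{tab:bounds}
\end{table}

The two weighted bounds in Table~\ref{tab:bounds} use only that ties between shortest paths can be broken consistently. Lin \cite{Lin} recently improved them by subpolynomial factors in certain ranges of $p$. More is known for unweighted graphs.
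\begin{itemize}
\item In the undirected case, Bodwin and Vassilevska Williams \cite{BV21} obtained $O((np)^{2/3}+np^{1/3})$ edges. After progress by Chen, Chen, Tan and Yang \cite{CCTY26}, Green-Maimon and Parter \cite{GP26} reached $O((np\log n)^{2/3}+n)$.
\item In the directed case, Hoppenworth, Xu and Xu \cite{HXX25} obtained $\widetilde O(n^{5/6}p^{2/3}+n)$ edges. Kogan and Parter \cite{KP25} showed that $O(p)$ edges suffice when $p$ is sufficiently close to $n^2$.
\end{itemize}
The proofs in \cite{BV21,CCTY26,GP26,HXX25} are all built on clusters of small diameter. A dense directed graph need not have such clusters, and much of the work in \cite{HXX25} goes into finding them inside a dense preserver.

\begin{question}\label{q:clusters}
Can the directed bound be proved without finding a cluster?
\end{question}

We show that it can. The following is Main Result~1 of \cite{HXX25}, with the logarithmic factor removed.

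\begin{theorem}[Main Result; cf.\ \cite{HXX25}]\label{thm:main}
The following hold for $n$-node directed graphs with $p$ demand pairs.
\begin{enumerate}
\item\label{it:upper} If the graph is unweighted, then every minimal distance preserver has at most $30n^{5/6}p^{2/3}+2n$ edges.
\item\label{it:lower} For every finite $\alpha=\alpha(n)\ge1$ and $n^{1/2}\le p\le n^2$, there is a weighted instance in which every $\alpha$-approximate preserver has $\Omega(n^{2/3}p^{2/3})$ edges.
\end{enumerate}
\end{theorem}

\paragraph{Remark.} Our contribution is the proof of Item~\ref{it:upper}, the difficult part of the theorem. Item~\ref{it:lower} already has a short proof in \cite{HXX25}, and Section~\ref{sec:lower} carries out their argument on an explicit grid for completeness. Their directed-to-undirected reduction and their hopset lower bounds are separate results, which we do not revisit.

\medskip
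One further paragraph of argument gives a bound that, to our knowledge, is new.

\begin{theorem}\label{thm:better}
Any $p$ demand pairs in an $n$-node directed unweighted graph have a distance preserver with $O(n^{6/7}p^{4/7}+np^{1/3})$ edges.
\end{theorem}

This is polynomially smaller than all earlier bounds in Table~\ref{tab:bounds} whenever $p=n^\gamma$ for a fixed $\gamma\in(1/2,2)$.

\section{Technical Overview}

\paragraph{The Earlier Proof.}
The argument of \cite{HXX25} first buckets the demand pairs by distance. It prunes a weighted intersection graph of paths to extract a cluster of high-degree nodes with small diameter, and invokes \cite{CE06} to show that many paths meet the cluster. These paths are split in two, handled by sourcewise preservers, and removed, after which the process repeats. The outcome is balanced against the theorem of \cite{BCE05} for distant pairs. Our proof of Theorem~\ref{thm:main} needs none of these steps.

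\paragraph{Counting Detours.}
Here is an informal sketch. Take a minimal preserver with $m$ edges, and put $\ell\approx m/p$ and $d\approx m/n$. By averaging, some shortest path visits nodes $u_1,\dots,u_\ell$ such that $d$ demand paths fan out of each $u_j$, reaching a set $X_j$ of $d\ell$ nodes. We count the $N=d\ell^2$ pairs $(j,x)$ with $x\in X_j$.

Fix $x$. The length of the route $u_1\leadsto u_j\leadsto x$ is nondecreasing in $j$ and is at most $2n$. A typical $x$ lies in $N/n$ of the sets $X_j$. So from one such set to the next, the index typically grows by at most about $A\approx n\ell/N$, and the route by at most about $B\approx n^2/N$. We call the latter increase the \emph{detour}.

On the other hand, small detours are scarce. Fix $i<j$ and follow one path out of $u_j$. The detour incurred by going through $u_j$ is an integer that rises at each node of $X_i\cap X_j$ on this path, so at most $B$ of these nodes have detour at most $B$. (At most two paths are exceptions; they matter only when $p\lesssim n^{1/2}$.) Hence
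\[
N\lesssim \ell A\cdot d\cdot B\approx n^3/N,
\]
and since $N\approx m^3/(np^2)$, this says $m\lesssim n^{5/6}p^{2/3}$.

\paragraph{Origins of the Ideas.}
Assigning each edge to a pair that needs it, and exploiting the integrality of the difference between distances from two sources, both go back to \cite{BV21}. They are used again in \cite{HXX25,CCTY26,GP26}, and Lemma~\ref{lem:detour} is a version of that argument. Working along one path with many high-degree nodes is also an idea of \cite{HXX25}. The new step is to control the difference of distances by telescoping along this path, where earlier work uses the diameter of a cluster. The pattern of counting consecutive pairs with small gaps is borrowed from the sumset arguments of Solymosi \cite{Sol05} and of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS19}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
In this section and the next, $H$ is a minimal distance preserver for $p$ pairs in an $n$-node directed unweighted graph, where $1\le p\le n^2$. One is obtained by deleting unnecessary edges in any order. We write $m=|E(H)|$, and all distances and shortest paths are taken in $H$. Choose one shortest path for each demand pair arbitrarily, and let $\Pi$ be the set of these $p$ paths.

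\subsection*{Definitions}
\begin{definition}[Owners and Marks]
By minimality, for each edge $e$ of $H$ there is a demand pair all of whose shortest paths use $e$. Pick one such pair, and call its path in $\Pi$ the \emph{owner} of $e$. A path \emph{marks} a node $x$ if it owns an edge entering $x$.
\end{definition}

A shortest path enters each node at most once. Thus there are exactly $m$ \emph{marks}, that is, pairs $(\pi,x)$ such that $\pi$ marks $x$.

\begin{claim}\label{clm:forced}
\leavevmode
\begin{enumerate}
\item[(a)] If $\pi\in\Pi$ visits $u$ and later marks $x$, then the last edge of every shortest $u\leadsto x$ path is owned by $\pi$. In particular, $u$ and $x$ determine $\pi$.
\item[(b)] For any two distinct nodes, at most two paths of $\Pi$ mark both.
\end{enumerate}
\end{claim}
\begin{proof}
Replace the part of $\pi$ from $u$ to $x$ by any shortest $u\leadsto x$ path. The result is a shortest path for the same demand pair, so it enters $x$ by the edge that $\pi$ owns. This proves (a). For (b), apply (a) to each of the two orders of the nodes.
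\end{proof}

\section{Exact Preserver Upper Bound}\label{sec:upper}

Both of our upper bounds come from the next theorem. For Theorem~\ref{thm:main}, the reader may take $L=n$ throughout.

\begin{theorem}\label{thm:L}
If $L\ge1$ and every demand pair is at distance at most $L$, then
\[
m\le 30\max\bigl\{L^{1/6}(np)^{2/3},\ np^{1/3}\bigr\}.
\]
\end{theorem}

Since $p\le(np)^{2/3}$, we may assume $m\ge4\max\{n,p\}$. Define the positive integers
\[
\ell=\Bigl\lfloor\frac m{4p}\Bigr\rfloor\ge\frac m{8p},
\qquad
d=\Bigl\lfloor\frac m{4n}\Bigr\rfloor\ge\frac m{8n}.
\]

\subsection{Ingredient 1: a Path of Rich Nodes}

The last $\ell$ nodes marked by a path (all of them, if there are fewer) are \emph{late} on that path. The other nodes that it marks are \emph{early} on it. A node is \emph{rich} if it is early on at least $d$ paths.

\begin{lemma}\label{lem:rich}
Some path in $\Pi$ contains $\ell$ rich nodes.
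\end{lemma}
\begin{proof}
At most $p\ell\le m/4$ marks are late, and at most $nd\le m/4$ are early marks at nodes that are not rich. So at least $m/2\ge p\ell$ marks are at rich nodes, and one of the $p$ paths has at least $\ell$ of them.
\end{proof}

Let $u_1,\dots,u_\ell$ be these nodes, in their order along the path. For each $j$, fix a set $\Pi_j$ of $d$ paths on which $u_j$ is early, and let $X_j$ be the set of all late nodes of these paths. Each path in $\Pi_j$ has exactly $\ell$ late nodes, all after $u_j$. By Claim~\ref{clm:forced}(a), no node is late on two of these paths. Therefore
\[
|X_j|=d\ell .
\]

\subsection{Ingredient 2: Few Small Detours}

For $i<j$ and a node $x$ reachable from $u_j$, define the \emph{detour}
\[
\delta_{ij}(x)=\dist(u_i,u_j)+\dist(u_j,x)-\dist(u_i,x)\ \ge\ 0 .
\]

\begin{lemma}[Detour Lemma]\label{lem:detour}
For $i<j$ and $B>0$, at most $dB+2\ell$ nodes $x\in X_i\cap X_j$ have $\delta_{ij}(x)\le B$.
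\end{lemma}
\begin{proof}
Each such node is late on a path $\pi\in\Pi_j$. By Claim~\ref{clm:forced}(b), at most two paths lie in $\Pi_i\cap\Pi_j$, and they contribute at most $2\ell$ nodes. We show that each $\pi\in\Pi_j\setminus\Pi_i$ contributes at most $B$.

Follow $\pi$ starting at $u_j$, where $\delta_{ij}=0$. Along an edge $(y,x)$ of $\pi$, the detour changes by
\[
\dist(u_i,y)+1-\dist(u_i,x).
\]
This is a nonnegative integer, and it is zero only if some shortest $u_i\leadsto x$ path ends with $(y,x)$. Suppose that $x$ is late on $\pi$ and $x\in X_i$. Then $(y,x)$ is owned by $\pi\notin\Pi_i$, whereas by Claim~\ref{clm:forced}(a) every shortest $u_i\leadsto x$ path ends with an edge owned by a member of $\Pi_i$. So the detour rises by at least $1$ at every such $x$, and the $t$-th one has detour at least $t$.
\end{proof}

\subsection{Main Count}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
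There are $N=d\ell^2$ pairs $(j,x)$ with $x\in X_j$. For each node $x$, list the indices $j$ with $x\in X_j$ in increasing order, and call $(i,j,x)$ a \emph{step} if $i<j$ are consecutive in this list. There are at least $N-n$ steps.

For fixed $x$, the gaps $j-i$ of its steps sum to at most $\ell$. Their detours telescope as well. Indeed, since $u_1,\dots,u_\ell$ lie in order on a shortest path,
\[
\delta_{ij}(x)=f_x(j)-f_x(i),\qquad\text{where } f_x(j)=\dist(u_1,u_j)+\dist(u_j,x).
\]
When $x\in X_j$, both terms of $f_x(j)$ are lengths of subpaths of paths in $\Pi$, so $0\le f_x(j)\le2L$. Thus, over all steps, the gaps sum to at most $n\ell$ and the detours sum to at most $2nL$.

Put $A=5n\ell/N$ and $B=10nL/N$. At most $N/5$ steps have gap greater than $A$, and at most $N/5$ have detour greater than $B$. The remaining steps involve at most $\ell A$ pairs $(i,j)$, so Lemma~\ref{lem:detour} gives
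\[
\frac{3N}5\ \le\ n+\ell A\,(dB+2\ell)\ =\ n+\frac{50n^2L}{N}+\frac{10n\ell}{d}.
\]
One of the three terms on the right is at least $N/5$. If it is the first or second, then $d\ell^2\le16nL^{1/2}$. If it is the third, then $d^2\ell\le50n$. Substituting $\ell\ge m/(8p)$ and $d\ge m/(8n)$, we obtain
\[
m^3\le 8192\,L^{1/2}n^2p^2\qquad\text{or}\qquad m^3\le25600\,n^3p .
\]
Both constants are below $30^3$.
\end{proof}

\subsection{Finishing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~\ref{it:upper}]
If $p\ge n^{1/2}$, then $np^{1/3}\le n^{5/6}p^{2/3}$, and Theorem~\ref{thm:L} with $L=n$ gives $m\le30n^{5/6}p^{2/3}$.

If $p<n^{1/2}$, then, as in \cite{HXX25}, the bound of Bodwin \cite{Bod21} suffices. We include its proof. Let $c_v$ be the number of paths marking $v$. By Claim~\ref{clm:forced}(b), any three paths mark at most one common node, so $\sum_v\binom{c_v}3\le\binom p3$. Writing $a_v=\max\{c_v-2,0\}$, we get $\sum_va_v^3\le p^3$. By H\"older's inequality,
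\[
m-2n\le\sum_va_v\le n^{2/3}p\le n^{5/6}p^{2/3}.\qedhere
\]
\end{proof}

To improve the exponents, we treat distant pairs separately, so that Theorem~\ref{thm:L} can be applied with a smaller $L$.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $L=(n^2/p)^{4/7}\ge1$. By Theorem~\ref{thm:L}, the pairs at distance at most $L$ have a preserver with $O(n^{6/7}p^{4/7}+np^{1/3})$ edges.

For the other pairs we reprove the $O(n^2/L)$ bound of \cite{BCE05}. Take a minimal preserver $H'$ of these pairs, with paths and owners as in Section~\ref{sec:prelim}. For a node $v$, consider the union of a shortest-path tree into $v$ and one out of $v$ in $H'$. It contains a shortest path for every pair whose chosen path visits $v$, and hence every edge owned by such a path. So the paths through $v$ own at most $2n$ edges in total. Summing over $v$ counts each edge of $H'$ more than $L$ times. Thus $|E(H')|\le2n^2/L=2n^{6/7}p^{4/7}$, and the union of the two preservers has the required size.
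\end{proof}

\section{Approximate Preserver Lower Bound}\label{sec:lower}

It remains to prove Item~\ref{it:lower} of Theorem~\ref{thm:main}. Following \cite{HXX25}, we take the point-line arrangement of Elekes \cite{Ele02} and let edge weights grow exponentially with slope.

\subsection*{Construction}
We may assume $n\ge4$. Put $n_0=n/4$ and $p_0=\min\{p,n_0^2\}\ge p/16$, and let
\[
k=\bigl\lfloor(n_0^2/p_0)^{1/3}\bigr\rfloor,\qquad
r=\bigl\lfloor(p_0^2/n_0)^{1/3}\bigr\rfloor,\qquad
W=2\alpha k .
\]
Since $n_0^{1/2}\le p_0\le n_0^2$, we have $k,r\ge1$. Moreover $k^2r\le n/4$, $kr^2\le p$, and $kr=\Omega((np)^{1/3})$.

The node set is $\{0,\dots,k\}\times\{0,\dots,2kr-1\}$, which has size at most $4k^2r\le n$. For all integers $0\le a<r$ and $0\le b<kr$, add the directed path $\pi_{a,b}$ through the points $(x,ax+b)$ for $x=0,\dots,k$. Give each of its edges weight $W^a$, and make its endpoints a demand pair. To have exactly $n$ nodes and $p$ pairs, add extra nodes, insert every missing edge with weight $W^r$, and add arbitrary further demand pairs.

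\subsection*{Analysis}
\begin{claim}\label{clm:lower}
Every $\alpha$-approximate preserver contains every path $\pi_{a,b}$.
\end{claim}
\begin{proof}
The path $\pi_{a,b}$ has weight $kW^a$. Consider a different path with the same endpoints. If it avoids the edges of weight $W^r$, then it has $k$ edges, whose slopes average $a$ and are not all equal to $a$. One of them therefore has slope at least $a+1$. In either case the path has an edge of weight at least $W^{a+1}>\alpha kW^a$, so it is too long.
\end{proof}

An edge lies on only one line, so the $kr^2$ paths $\pi_{a,b}$ are edge-disjoint. Claim~\ref{clm:lower} thus forces $k^2r^2=\Omega(n^{2/3}p^{2/3})$ edges, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
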